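\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\p{\partial}
\def\En{E_{\mathrm{norm}}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Gram}{Gram}

\begin{document}
\title[The heat equation and the Frobenius structure of type $D_4^{(1,1)}$]
{The heat equation and the Frobenius structure of type $D_4^{(1,1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Satake's formulas for the flat coordinates and the
potential of the Frobenius structure of type $D_4^{(1,1)}$ in terms of level
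one characters of type $D_4^{(1)}$. The flat coordinates are characterized by
two equations, which are verified using the heat equation, one identity for
Jacobi's theta functions, and triality.
\end{abstract}
\maketitle

\section{Introduction}

Saito \cite{SaitoI,SaitoII} introduced elliptic root systems and constructed a
flat metric on the orbit spaces of their Weyl groups in the case of codimension
one. Satake \cite{Sat10} showed that this metric belongs to an essentially
unique Frobenius structure. For type $D_4^{(1,1)}$, the flat coordinates and the
potential can be written in terms of the level one characters of the affine Lie
algebra of type $D_4^{(1)}$. These formulas were announced in \cite{Sat98},
compared with the Gromov--Witten theory of $\mathbb P^1_{2,2,2,2}$ in \cite{ST},
and proved in \cite[Theorem 4.1]{Sat19}.

The proof in \cite{Sat19}, the only one we know, starts from Wirthm\"uller's
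theorem on Jacobi forms. It computes the fifteen entries of the intersection
form on five generators, integrates the resulting Levi-Civita connection, and
returns to the characters through the Kaneko--Zagier equation, a duality for its
solutions, and Halphen's system.

The purpose of this paper is to prove the same theorem without any of these
steps. We show that the four flat coordinates of lowest positive degree are
already characterized by their Gram matrix and their Laplacians, and that the
same data determine the last flat coordinate and the potential. For the
characters, the Laplacians are given by the heat equation, and the Gram matrix
comes from one application of Liouville's theorem. No value of the intersection
form on the generator of top degree has to be computed. Apart from classical
facts on Jacobi's theta functions, we quote only the general theorem defining
the Frobenius structure and the level one character formula. Both are also used
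in \cite{Sat19}.

Several ingredients come from earlier work. The formula for the Laplacian of a
flat coordinate follows from Dubrovin \cite[Lemma 3.4]{Dub}. It is stated by
Feigin, Valeri and Wright \cite[Proposition 2.1]{FVW}, who use it together with
the intersection form to relate flat coordinates of algebraic Frobenius
manifolds to invariants of finite Coxeter groups. Our strategy is an elliptic
counterpart of theirs. The coefficients of the potential are expressed by
logarithmic derivatives of theta constants in \cite{ST} and
\cite[\S7.2]{Sat19}, and sums and differences of flat coordinates are used to
simplify it in \cite{Bas}. A different characterization of the flat
coordinates, by Taylor coefficients, is given in \cite{Sat20}.

The paper is organized as follows. Section 2 fixes the notation for the
invariants and the characters. Section 3 recalls the Frobenius structure and
derives two equations for its flat coordinates. The main theorem
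(Theorem \ref{main}) is stated in Section 4. In Section 5 we show that the two
equations have only the obvious solutions, and deduce the theorem from the fact
that the characters solve them. That fact is proved in Section 6.

\section{$W$-invariants of type $D_4^{(1,1)}$}

Our conventions are those of \cite{Sat19}, written in orthonormal coordinates.

\subsection{The domain and the bilinear form}
Let $x_1,\dots,x_4$ be an orthonormal basis of a Euclidean space
$F_{\mathrm{cl}}$. Let $R_{\mathrm{cl}}=\{\pm x_k\pm x_l\mid k<l\}$ be the root
system of type $D_4$ and $Q$ its root lattice. Extend the inner product to
$\tilde F=F_{\mathrm{cl}}\oplus\RR a\oplus\RR\delta\oplus\RR\Lambda_0$ so that
the only further nonzero pairing of basis vectors is
$(\Lambda_0,\delta)=1$. The elliptic Weyl group $W$ is generated by the
reflections of $\tilde F$ in the roots $R_{\mathrm{cl}}+\ZZ a+\ZZ\delta$. It
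acts on
\[
Y:=\{y\in\mathrm{Hom}_{\RR}(\tilde F,\CC)\mid
y(a)=-2\pi\sqrt{-1},\ \mathrm{Re}\,y(\delta)>0\}.
\]
Elements of $\tilde F$ are functions on $Y$, and
$\delta,x_1,\dots,x_4,\Lambda_0$ are coordinates. The function
$\tau:=\delta/(-2\pi\sqrt{-1})$ takes values in the upper half plane $\HH$. Put
\[
q^r:=e^{2\pi\sqrt{-1}r\tau},\qquad
f':=-\frac{\p f}{\p\delta}=q\frac{\p f}{\p q},\qquad
E:=\frac{\p}{\p\Lambda_0},\qquad \En:=\frac12E.
\]
The $W$-invariant bilinear form $I^*$ and its Laplacian $D$ are
\begin{align}
\langle f,g\rangle:=I^*(df,dg)&=f'Eg+g'Ef
 -\sum_{k=1}^4\frac{\p f}{\p x_k}\frac{\p g}{\p x_k},\label{form}\\
Df&=2Ef'-\sum_{k=1}^4\frac{\p^2f}{\p x_k^2}.\label{lap}
\end{align}

\subsection{The algebra of invariants}
Let $F(\HH)$ be the ring of holomorphic functions of $\tau$, and let $S^W_m$ be
the $F(\HH)$-module of $W$-invariant holomorphic functions $f$ on $Y$ with
$Ef=mf$. Put $S^W:=\bigoplus_{m\ge0}S^W_m$. Then
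$\langle S^W_m,S^W_n\rangle\subset S^W_{m+n}$. For $\phi,\psi\in F(\HH)$ and
$f,g\in S^W_1$, the definitions give
\begin{equation}\label{leibniz}
\langle\phi f,\psi g\rangle=\phi\psi\langle f,g\rangle+(\phi\psi)'fg,
\qquad D(\phi f)=\phi Df+2\phi'f.
\end{equation}

\subsection{The normalized characters}
Put
\[
\eta:=q^{1/24}\prod_{n\ge1}(1-q^n),\qquad
h:=\frac{\eta'}{\eta}=\frac{E_2}{24},
\]
where $E_2$ is the Eisenstein series of weight two. The dominant weights of
level one for $D_4^{(1)}$ are $\Lambda_i=\Lambda_0+\omega_i$ $(i=0,1,3,4)$,
where
\[
\omega_0=0,\quad\omega_1=x_1,\quad
\omega_3=\tfrac12(x_1+x_2+x_3-x_4),\quad
\omega_4=\tfrac12(x_1+x_2+x_3+x_4).
\]
Their normalized characters $\chi_{\Lambda_i}$ lie in $S^W_1$ and are given by
the formula (\cite{KP}, \cite[\S12.13]{Kac})
\begin{equation}\label{char}
\chi_{\Lambda_i}=\eta^{-4}e^{\Lambda_0}
\sum_{\gamma\in\omega_i+Q}q^{|\gamma|^2/2}e^{\gamma}.
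\end{equation}
We write $\chi^{(0)}_{\Lambda_i}\in F(\HH)$ for the restriction of
$\chi_{\Lambda_i}$ to $x_1=\dots=x_4=\Lambda_0=0$.

\section{Frobenius structure}

\subsection{Existence and uniqueness}
A \emph{Frobenius structure} on $S^W$ is a triple $(\circ,e,J)$, where $\circ$
is a commutative associative $S^W$-bilinear product on vector fields with unit
$e$, and $J$ is a nondegenerate symmetric bilinear form with Levi-Civita
connection $\nabla$, subject to the following conditions. The connection is
flat, $\nabla e=0$, the tensor $\nabla\circ$ is symmetric, and
\begin{gather*}
J(X_1\circ X_2,X_3)=J(X_1,X_2\circ X_3),\qquad
Lie_{\En}(\circ)=\circ,\qquad Lie_{\En}J=J,\\
I^*(df,dg)=J\bigl(\En,J^*(df)\circ J^*(dg)\bigr).
\end{gather*}
Here $J^*$ denotes both the dual metric and the map from $1$-forms to vector
fields that it induces. The following is the case $D_4^{(1,1)}$ of the general
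theory; see Theorem 3.6, Lemma 4.3 and \S4.4 of \cite{Sat10}.

\begin{thm}[\cite{SaitoII,Sat10}]\label{exist}
\leavevmode
\begin{enumerate}
\item A Frobenius structure $(\circ,e,J)$ exists, and the Frobenius structures
are exactly the triples $(c^{-1}\circ,ce,c^{-1}J)$ with $c\in\CC^*$. Thus
$\nabla$ and $V:=\CC e$ are independent of the choice.
\item There are flat coordinates $t_{-1}=\pi\sqrt{-1}\tau$,
$t_0,\dots,t_3\in S^W_1$ and $t_4\in S^W_2$ such that $S^W$ is the polynomial
algebra $F(\HH)[t_0,\dots,t_4]$ and $e=\p/\p t_4$.
\item There is a potential, that is, an element $\F\in S^W_4$ with
$J(X_1\circ X_2,X_3)=X_1X_2X_3\F$ for all flat vector fields $X_1,X_2,X_3$.
\end{enumerate}
\end{thm}

\subsection{Two equations for the flat coordinates}
Let $u=(u_0,\dots,u_3)^T$ be an $F(\HH)$-basis of $S^W_1$. Put
$\Gram(u):=(\langle u_i,u_j\rangle)_{i,j}$ and $|u|^2:=\sum_iu_i^2$, and let
$\one$ be the unit matrix of size $4$. For $K\in F(\HH)[u_0,\dots,u_3]$, we
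denote by $\grad_uK$, $\Hess_uK$ and $\Delta_uK$ the gradient, the Hessian
matrix and the trace of the Hessian matrix in the variables $u_i$, with $\tau$
held fixed.

\begin{defn}
Let $u$ be a basis as above, $v\in S^W_2$, and $K$ a quartic form in $u$ with
coefficients in $F(\HH)$. The triple $(u,v,K)$ is \emph{normal} if
\begin{align}
\Gram(u)&=2v\one+4\Hess_uK,\label{N1}\\
Du&=2\grad_u\Delta_uK.\label{N2}
\end{align}
\end{defn}

\begin{prop}\label{flatnormal}
The coordinates $t=(t_0,\dots,t_3)^T$ and the potential in
Theorem \ref{exist} can be chosen so that
\begin{gather}
\bigl(J^*(dt_\alpha,dt_\beta)\bigr)_{-1\le\alpha,\beta\le4}
=\begin{pmatrix}0&0&1\\0&2\cdot\one&0\\1&0&0\end{pmatrix},\label{metric}\\
\F=\tfrac12t_{-1}t_4^2+\tfrac14t_4|t|^2+G,\label{pot}
\end{gather}
where $G$ is a quartic form in $t$ over $F(\HH)$. The triple $(t,t_4,G)$ is
then normal.
\end{prop}

\begin{proof}
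Greek indices run from $-1$ to $4$ and Latin indices from $0$ to $3$. We have
$\En t_\alpha=d_\alpha t_\alpha$ with $d_{-1}=0$, $d_i=\frac12$, $d_4=1$. Put
\[
\p_\alpha:=\p/\p t_\alpha,\quad \p^\alpha:=J^*(dt_\alpha),\quad
J^{\alpha\beta}:=J^*(dt_\alpha,dt_\beta),\quad
g^{\alpha\beta}:=\langle t_\alpha,t_\beta\rangle.
\]
By homogeneity, the constant $J^{\alpha\beta}$ vanishes unless
$d_\alpha+d_\beta=1$. Hence
\begin{equation}\label{g}
g^{\alpha\beta}=\En\p^\alpha\p^\beta\F
=(d_\alpha+d_\beta)\p^\alpha\p^\beta\F.
\end{equation}
Since $\p_4$ is the unit, $\p_4\p^\alpha\p^\beta\F=J^{\alpha\beta}$, and so
$\p_4g^{\alpha\beta}=J^{\alpha\beta}$. By \eqref{form} we have
$g^{-1,4}=\En t_4=t_4$, whence $J^{-1,4}=1$. A constant linear change of $t$
now gives \eqref{metric}. Integrating
$\p_4\p_\alpha\p_\beta\F=J(\p_\alpha,\p_\beta)$ gives \eqref{pot} up to a
constant multiple of $t_4^2$, which we discard. As $\p^i=2\p_i$, equation
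\eqref{N1} is the case $(\alpha,\beta)=(i,j)$ of \eqref{g}.

For \eqref{N2} we use Dubrovin's formula for the Christoffel symbols of $I^*$,
and recall its proof. The determinant of $(g^{\alpha\beta})$ is a polynomial in
$t_4$ with leading term $\det(J^{\alpha\beta})t_4^6$. So the $t_\alpha$ are
local coordinates on a dense open subset of $Y$. There the symbols
$\Gamma^{\alpha\beta}_\gamma:=-\sum_\sigma
g^{\alpha\sigma}\Gamma^\beta_{\sigma\gamma}$ of the Levi-Civita connection of
$I^*$ are the unique solution of
\[
\Gamma^{\alpha\beta}_\gamma+\Gamma^{\beta\alpha}_\gamma
=\p_\gamma g^{\alpha\beta},\qquad
\sum_\sigma g^{\alpha\sigma}\Gamma^{\beta\gamma}_\sigma
=\sum_\sigma g^{\beta\sigma}\Gamma^{\alpha\gamma}_\sigma.
\]
The functions $d_\beta\p_\gamma\p^\alpha\p^\beta\F$ solve the first equation by
\eqref{g}. They solve the second because both sides become
$d_\gamma J(\En\circ\p^\alpha\circ\p^\beta,\p^\gamma)$. Hence they are the
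$\Gamma^{\alpha\beta}_\gamma$, and
\begin{align*}
Dt_i&=\sum_\alpha\Gamma^{\alpha i}_\alpha
=\frac12\p^i\sum_\alpha\p_\alpha\p^\alpha\F
=\p_i\Bigl(2\p_{-1}\p_4\F+2\sum_j\p_j^2\F\Bigr)\\
&=\p_i(6t_4+2\Delta_tG)=2\p_i\Delta_tG.\qedhere
\end{align*}
\end{proof}

From now on $(\circ,e,J)$, $t$, $t_4$ and $G$ are fixed as in
Proposition \ref{flatnormal}.

\section{Main theorem}

Put
\begin{gather*}
b_{-1}:=\pi\sqrt{-1}\tau,\qquad
b=(b_0,b_1,b_2,b_3)^T:=\eta^{-2}
(\chi_{\Lambda_0},\chi_{\Lambda_1},\chi_{\Lambda_3},\chi_{\Lambda_4})^T,\\
b_4:=\frac18\sum_{i=0}^3I^*(db_i,db_i)+\frac32\,\frac{\eta'}{\eta}\,|b|^2,
\end{gather*}
and
\[
G_0:=f_0\,b_0b_1b_2b_3+\frac14f_1\sum_{i=0}^3b_i^4
+\frac16f_2\sum_{0\le i<j\le3}b_i^2b_j^2,
\]
where
\[
f_0:=\frac18\eta^4\chi^{(0)}_{\Lambda_1},\quad
f_1:=-\frac1{48}\bigl(E_2+\eta^4\chi^{(0)}_{\Lambda_0}\bigr),\quad
f_2:=-\frac1{16}\bigl(E_2-\eta^4\chi^{(0)}_{\Lambda_0}\bigr).
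\]

\begin{thm}[Satake {\cite[Theorem 4.1]{Sat19}}]\label{main}
\leavevmode
\begin{enumerate}
\item $S^W$ is the polynomial algebra $F(\HH)[b_0,\dots,b_4]$, and
$b_{-1},\dots,b_4$ are homogeneous flat coordinates: $\nabla db_\alpha=0$ for
$-1\le\alpha\le4$.
\item The vector field $e_0:=\p/\p b_4$ lies in $V$. The Frobenius structure
with unit $e_0$ has a metric $J_0$ with
\[
\bigl(J_0^*(db_\alpha,db_\beta)\bigr)_{-1\le\alpha,\beta\le4}
=\begin{pmatrix}0&0&1\\0&2\cdot\one&0\\1&0&0\end{pmatrix},
\]
and it has the potential
\[
\F_0:=\tfrac12(\pi\sqrt{-1}\tau)\,b_4^2+\tfrac14b_4|b|^2+G_0.
\]
\end{enumerate}
\end{thm}

\section{Proof of main theorem}

\subsection{Characterization of the flat coordinates}
We first prove a converse of Proposition \ref{flatnormal}.

\begin{prop}\label{rigid}
Let $(u,v,K)$ be a normal triple. Then there are $c\in\CC^*$ and a constant
matrix $M$ such that
\[
MM^T=c\one,\qquad u=Mt,\qquad v=ct_4,\qquad K=c^2G.
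\]
\end{prop}

\begin{proof}
By Theorem \ref{exist} (2) we can write $u=Mt$ and $v=ct_4-P$, where
$M\in GL_4(F(\HH))$, $c\in F(\HH)$, and $P$ is a quadratic form in $u$ over
$F(\HH)$. Put $N:=M'M^{-1}$. By \eqref{leibniz},
\begin{equation}\label{change}
\begin{split}
\Gram(u)&=M\Gram(t)M^T+(Nu)u^T+u(Nu)^T,\\
Du&=M\,Dt+2Nu.
\end{split}
\end{equation}
Insert \eqref{N1} for both triples into the first equation. The coefficients of
$t_4$ give $MM^T=c\one$. In particular $c$ has no zero, and differentiation
gives $N+N^T=(c'/c)\one$. Since $\grad_t=M^T\grad_u$, we also obtain
\[
M(\Hess_tG)M^T=c^2\Hess_uG,\qquad
M\grad_t\Delta_tG=c^2\grad_u\Delta_uG.
\]
Put $L:=K-c^2G$. By \eqref{N1} and \eqref{N2}, the equations \eqref{change} now
read
\begin{align}
4\Hess_uL&=2P\one+(Nu)u^T+u(Nu)^T,\label{L1}\\
\grad_u\Delta_uL&=Nu.\label{L2}
\end{align}
By \eqref{L2}, $N$ is a Hessian matrix and therefore symmetric. Hence
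$N=\kappa\one$ with $\kappa=c'/(2c)$. Writing subscripts for derivatives in
$u$, equation \eqref{L1} becomes
\[
2L_{ij}=P\delta_{ij}+\kappa u_iu_j.
\]
For $i\ne j$, the equality $L_{iij}=L_{iji}$ gives $P_j=\kappa u_j$. Taking the
trace gives $2\Delta_uL=4P+\kappa|u|^2$, and so
$\grad_u\Delta_uL=3\kappa u$. On the other hand, \eqref{L2} says that
$\grad_u\Delta_uL=\kappa u$. Therefore $\kappa=0$. It follows that $M$ and $c$
are constant, and that the forms $P$ and $L$ vanish.
\end{proof}

\subsection{Proof of main theorem}
The following proposition will be proved in Section 6, using only \eqref{char}
and properties of theta functions.

\begin{prop}\label{charnormal}
The vector $b$ is an $F(\HH)$-basis of $S^W_1$, and $(b,b_4,G_0)$ is a normal
triple.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{rigid} and \ref{charnormal},
\[
b_{-1}=t_{-1},\qquad b=Mt,\qquad b_4=ct_4,\qquad G_0=c^2G,
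\]
where $M$ and $c\neq0$ are constant and $MM^T=c\one$. So the $b_\alpha$ arise
from the $t_\alpha$ by a constant invertible linear change that preserves
degrees. This proves (1), and shows that $e_0=c^{-1}e\in V$.

By Theorem \ref{exist} (1), the structure with unit $e_0$ is
$(c\,\circ,c^{-1}e,cJ)$. Its dual metric is $J_0^*=c^{-1}J^*$, which has the
stated matrix by \eqref{metric}. It has the potential $c^2\F$, which equals
$\F_0$ by \eqref{pot} and $|b|^2=c|t|^2$.
\end{proof}

\section{Differential relations satisfied by theta functions}

\subsection{Jacobi's theta functions}
For $x\in\CC$ put
\begin{gather*}
\vartheta_2(x):=\sum_{n\in\frac12+\ZZ}q^{n^2/2}e^{nx},\qquad
\vartheta_3(x):=\sum_{n\in\ZZ}q^{n^2/2}e^{nx},\\
\vartheta_4(x):=\sum_{n\in\ZZ}(-1)^nq^{n^2/2}e^{nx}.
\end{gather*}
The prime continues to denote $q\,\p/\p q$. We use the following classical
facts \cite[Chapter XXI]{WW}. Each $\vartheta_\lambda$ is even and satisfies
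the heat equation $\vartheta_\lambda'=\frac12\p_x^2\vartheta_\lambda$. The
function $\ell_\lambda:=\p_x\log\vartheta_\lambda$ satisfies
\[
\ell_\lambda(x+2\pi\sqrt{-1})=\ell_\lambda(x),\qquad
\ell_\lambda(x+2\pi\sqrt{-1}\tau)=\ell_\lambda(x)-1.
\]
Modulo the lattice $2\pi\sqrt{-1}(\ZZ+\ZZ\tau)$, each $\vartheta_\lambda$ has
one zero. It is simple, and the three zeros are the three nonzero half periods.
Put $\theta_\lambda:=\vartheta_\lambda(0)$ and
$\xi_\lambda:=2\theta_\lambda'/\theta_\lambda$. The product formulas give
\[
\theta_2\theta_3\theta_4=2\eta^3,\qquad
\frac{\theta_2}{\theta_4}=2q^{1/8}\prod_{n\ge1,\ 4\nmid n}(1-q^{n/2})^{-2}.
\]
Take logarithmic derivatives, and apply Jacobi's four square identity
\cite[Theorem 385]{HW}
\[
\theta_3^4=1+8\sum_{n\ge1,\ 4\nmid n}\frac{nq^{n/2}}{1-q^{n/2}}.
\]
This gives the first two of the relations
\begin{equation}\label{xi}
\xi_2+\xi_3+\xi_4=6h,\qquad
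\theta_3^4=4(\xi_2-\xi_4),\qquad
\theta_4^4=4(\xi_2-\xi_3).
\end{equation}
The third follows from the second by $\tau\mapsto\tau+1$.

\subsection{A bilinear identity}
For $\lambda=2,3,4$ put
\[
p_\lambda:=\eta^{-6}e^{\Lambda_0}\prod_{k=1}^4\vartheta_\lambda(x_k).
\]
In the basis $x_1,\dots,x_4$, the lattice $Q$ consists of the integer vectors
with even sum. The coset $\omega_1+Q$ consists of those with odd sum, and the
other two cosets together form $(\frac12+\ZZ)^4$. So \eqref{char} gives
\begin{equation}\label{p}
p_2=b_2+b_3,\qquad p_3=b_0+b_1,\qquad p_4=b_0-b_1.
\end{equation}
The next lemma is a form of a classical identity, which can also be read off
from Jacobi's addition formulas.

\begin{lem}\label{bilinear}
If $\{\lambda,\mu,\nu\}=\{2,3,4\}$, then
$\langle p_\lambda,p_\mu\rangle=-2\xi_\nu\,p_\lambda p_\mu$.
\end{lem}

\begin{proof}
By \eqref{form},
\[
\frac{\langle p_\lambda,p_\mu\rangle}{p_\lambda p_\mu}
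=-12h+\sum_{k=1}^4\varphi(x_k),\qquad
\varphi:=\frac{\vartheta_\lambda'}{\vartheta_\lambda}
+\frac{\vartheta_\mu'}{\vartheta_\mu}-\ell_\lambda\ell_\mu.
\]
The heat equation gives
$2\varphi=\p_x(\ell_\lambda+\ell_\mu)+(\ell_\lambda-\ell_\mu)^2$, so $\varphi$
is an even elliptic function of $x$. Since
$\vartheta_\lambda\vartheta_\mu\varphi$ is entire, $\varphi$ has at most simple
poles, and only at half periods. But an even elliptic function has an even
Laurent expansion at every half period. Hence $\varphi$ has no pole, and is
equal to $\varphi(0)=\frac12(\xi_\lambda+\xi_\mu)$. Finally,
$-12h+2\xi_\lambda+2\xi_\mu=-2\xi_\nu$ by \eqref{xi}.
\end{proof}

\subsection{Proof of Proposition \ref{charnormal}}
For each fixed $\tau$, the functions $b_0,\dots,b_3$ are nonzero Fourier series
supported on distinct cosets of $Q$, so they are linearly independent. Thus the
matrix expressing $b$ in the basis $t$ is invertible at every $\tau$, and $b$
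is a basis of $S^W_1$. Also $b_4\in S^W_2$ by its definition.

We next compute the derivatives of $G_0$. Restricting \eqref{p} to
$x_1=\dots=x_4=\Lambda_0=0$ and using \eqref{xi}, we get
\begin{align*}
\eta^4\chi^{(0)}_{\Lambda_0}&=\tfrac12(\theta_3^4+\theta_4^4)
=4\xi_2-2\xi_3-2\xi_4,\\
\eta^4\chi^{(0)}_{\Lambda_1}&=\tfrac12(\theta_3^4-\theta_4^4)
=2\xi_3-2\xi_4.
\end{align*}
Together with $E_2=4(\xi_2+\xi_3+\xi_4)$, this gives
\[
4f_0=\xi_3-\xi_4,\quad \tfrac83f_2=-(\xi_3+\xi_4),\quad
12f_1-\tfrac43f_2=-2\xi_2,\quad 3f_1+f_2=-3h.
\]
Hence, for $\{i,j,k,l\}=\{0,1,2,3\}$,
\begin{align}
4(\Hess_bG_0)_{ij}&=(\xi_3-\xi_4)b_kb_l-(\xi_3+\xi_4)b_ib_j,\label{Gij}\\
4(\Hess_bG_0)_{ii}&=-2\xi_2b_i^2+\tfrac43f_2|b|^2,\label{Gii}\\
\Delta_bG_0&=-3h|b|^2.\label{Gtr}
\end{align}

We verify \eqref{N2}. By \eqref{lap}, $D$ annihilates each term
$e^{\Lambda_0}q^{|\gamma|^2/2}e^\gamma$ of \eqref{char}. Thus
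$D(\eta^6b)=0$, and \eqref{leibniz} and \eqref{Gtr} give
\[
Db=-12h\,b=2\grad_b\Delta_bG_0.
\]

We verify \eqref{N1}. Consider the symmetric matrix
$(\varepsilon_{ij}):=\Gram(b)-4\Hess_bG_0$. By \eqref{p},
Lemma \ref{bilinear} for the pair $(p_3,p_4)$ reads
\[
\langle b_0,b_0\rangle-\langle b_1,b_1\rangle=-2\xi_2(b_0^2-b_1^2).
\]
Half the sum and half the difference of the identities for $(p_3,p_2)$ and
$(p_4,p_2)$ read
\begin{align*}
\langle b_0,b_2+b_3\rangle
&=\bigl((\xi_3-\xi_4)b_1-(\xi_3+\xi_4)b_0\bigr)(b_2+b_3),\\
\langle b_1,b_2+b_3\rangle
&=\bigl((\xi_3-\xi_4)b_0-(\xi_3+\xi_4)b_1\bigr)(b_2+b_3).
\end{align*}
By \eqref{Gii} and \eqref{Gij}, these three equations say that
\begin{equation}\label{eps}
\varepsilon_{00}=\varepsilon_{11},\qquad
\varepsilon_{02}+\varepsilon_{03}=0,\qquad
\varepsilon_{12}+\varepsilon_{13}=0.
\end{equation}

Now we use triality. The diagram automorphism of order three is an isometry of
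$F_{\mathrm{cl}}$ that preserves $Q$ and permutes
$\omega_1,\omega_3,\omega_4$ cyclically. Extend it to $\tilde F$ by fixing $a$,
$\delta$ and $\Lambda_0$. The induced automorphism of $Y$ preserves $\tau$ and
$I^*$. By \eqref{char}, it fixes $b_0$ and permutes $b_1,b_2,b_3$ cyclically.
Since $G_0$ is symmetric in $b_0,\dots,b_3$, the relations \eqref{eps} remain
true when the indices $1,2,3$ are permuted cyclically.

It follows that the four diagonal entries $\varepsilon_{ii}$ are equal.
Moreover, any two of $\varepsilon_{01},\varepsilon_{02},\varepsilon_{03}$ have
sum zero, so all three vanish. The same holds for
$\varepsilon_{12},\varepsilon_{13},\varepsilon_{23}$. Therefore
$(\varepsilon_{ij})$ is a scalar matrix. By \eqref{Gtr} and the definition of
$b_4$, its trace is
\[
\sum_{i=0}^3\langle b_i,b_i\rangle+12h|b|^2=8b_4.
\]
Hence $(\varepsilon_{ij})=2b_4\one$, which is \eqref{N1}. \qed

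\end{document}
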